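\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\di}{\diamond}
\newcommand{\ct}{\mathbin{\Box}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\NN}{{\overline{N}}}
\newcommand{\BB}{{\overline{B}}}
\newcommand{\LComod}[1]{{}^{#1}\mathcal{M}}
\newcommand{\BiMod}[1]{{}_{#1}\mathcal{M}_{#1}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cop}{\mathrm{cop}}
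\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lcan}{\overset{\leftharpoonup}{\mathrm{can}}}
\newcommand{\rcan}{\overset{\rightharpoonup}{\mathrm{can}}}
\newcommand{\Bi}{\mathrm{BiGal}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newcommand{\rs}[1]{{}_{\scriptscriptstyle[#1]}}
\newcommand{\up}[1]{{}^{\scriptscriptstyle(#1)}}

\begin{document}

\title{Co-Morita Theory for Hopf Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CH$ be a Hopf algebroid, not necessarily with an antipode, which is flat as a left module over both copies of its base. We prove that the colimit preserving monoidal functors from $\CH$-comodules to bimodules over an algebra $B$ are classified by the left faithfully flat $\CH$-Galois extensions of $B$. No exactness or finiteness condition is needed.

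We deduce that monoidal equivalences between the comodule categories of such Hopf algebroids are classified by left faithfully flat biGalois extensions. We also remove all right flatness hypotheses from Han and Schauenburg's theorems on the Ehresmann Hopf algebroid and on the groupoid of biGalois extensions.

Han and Schauenburg conjectured that every monoidal equivalence comes from a biGalois extension that is faithfully flat on both sides. We show that this is so if and only if the two Hopf algebroids are right faithfully flat. In particular the conjecture holds for all objects of their groupoid. A nine-dimensional example shows that left flatness does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ulbrich \cite{U87,U89}, the fiber functors on the comodule category of a Hopf algebra correspond to its Galois objects. Building on this, Schauenburg \cite{Sch96} showed that monoidal equivalences between comodule categories correspond to biGalois objects. This paper proves both statements for Hopf algebroids over noncommutative bases. By a Hopf algebroid we mean a left bialgebroid which, together with its coopposite, is Hopf in the sense of \cite{Sch00}.

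The biGalois theory of these Hopf algebroids is due to Han and Schauenburg \cite{HS25}. Generalizing \cite{Sch98}, they complete a one-sided Galois extension to a biGalois extension by means of an Ehresmann Hopf algebroid. They show that biGalois extensions form a groupoid and induce monoidal equivalences. These results require the extensions to be faithfully flat on the left and on the right; for cleft extensions, some flatness conditions were later dispensed with in \cite{HS26}. That every monoidal equivalence $F\colon\LComod\CH\to\LComod\CL$ is induced by such an extension is \cite[Conjecture 4.27]{HS25}. It is proved there under the additional hypothesis that $F(\CH)$ is left and right faithfully flat over the base $B$ of $\CL$.

Our main result is that left faithful flatness of $F(\CH)$ is automatic, and not only for equivalences. If $\CH$ is left flat over both copies of its base, it holds for \emph{every} colimit preserving monoidal functor $F$ from $\CH$-comodules to $B$-bimodules. Right faithful flatness behaves differently. It can fail, and it turns out that the theory does not need it.

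Several related results were known. For flat commutative Hopf algebroids, El Kaoutit and Kowalzig \cite{EK} describe Morita equivalence by principal bibundles. Over a noncommutative base, B\"ohm and Brzezi\'nski \cite{BB} obtain equivalences of comodule categories from pre-torsors. Szlach\'anyi \cite[Section 8]{Sz} proves an Ulbrich theorem for left exact functors and Hopf algebroids reconstructed from certain autonomous categories. Closest to our main result is a theorem of Stefanich \cite{St}, which removes the tameness hypotheses from Lurie's Tannaka duality for geometric stacks, and so covers symmetric monoidal functors on the comodules of a flat commutative Hopf algebroid. We owe to that paper the idea of working with the direct image along the diagonal, which for us is the bicomodule $\CH$, in place of dualizable objects. Our argument uses no symmetry and no higher categories.

Section \ref{sec:prelim} fixes notation and states the facts we quote, notably Chemla's passage between left and right comodules \cite{C20}.

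Section \ref{sec:onesided} contains the classification of monoidal functors, Theorem \ref{thm:ulbrich}. The comodule $\CH$ need not be a colimit of dualizable ones for our proof to work. Instead we use the Gabriel--Popescu theorem to write $\CH$ as a tensor product of a right and a left comodule. The two factors are paired by a surjective comodule map, and applying $F$ to this pairing is enough to prove faithful flatness. We also extend to right faithfully flat Hopf algebroids Schneider's theorem \cite{Schn} that a Galois extension is faithfully flat on one side if and only if it is so on the other.

In Section \ref{sec:bigalois} we develop biGalois theory with left flatness alone. The Ehresmann bialgebroid of a left faithfully flat Galois extension is always a Hopf algebroid (Theorem \ref{thm:ehresmann}). Left faithfully flat biGalois extensions classify monoidal equivalences, and hence form a groupoid (Theorem \ref{thm:morita} and Corollary \ref{cor:groupoid}). Theorem \ref{thm:conjecture} then determines exactly when the conclusion of the conjecture holds.

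In Section \ref{sec:examples} we describe the co-Morita class of a Hopf algebroid, and we exhibit a left flat Hopf algebroid that is not right flat. Thus our hypotheses are strictly weaker than those of \cite{HS25}, and the conjecture, which is stated there without flatness assumptions, does need one.

\section{Preliminaries}\label{sec:prelim}

We work over a field $k$. All functors are $k$-linear. A functor is \emph{cocontinuous} if it preserves small colimits, and monoidal functors are always strong monoidal. Our conventions are those of \cite{HS25}.

For an algebra $N$ we write $\NN=\{\ol n\mid n\in N\}$ for the opposite algebra. Given a left $\NN$-module $M$ and a left $N$-module $X$, put
\[M\di_NX=M\ot X/\langle\ol nm\ot z-m\ot nz\rangle .\]
Up to the flip, this is $X\ot_\NN M$. We omit the subscript of $\di$ when it is $N$. Summation signs are suppressed when we write elements of tensor products.

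\subsection{Hopf algebroids}

A left $N$-bialgebroid $\CH$ is an $N\ot\NN$-ring with a coassociative, multiplicative coproduct $\Delta\colon\CH\to\CH\di\CH$, $h\mapsto h\sw1\ot h\sw2$, and a counit $\varepsilon\colon\CH\to N$. Both preserve $1$, and for $a,b,c,d\in N$ we have
\begin{gather*}
\Delta(a\ol bhc\ol d)=ah\sw1c\ot\ol bh\sw2\ol d,\qquad h\sw1\ol a\ot h\sw2=h\sw1\ot h\sw2a,\\
\varepsilon(a\ol bh)=a\varepsilon(h)b,\qquad \varepsilon(gh)=\varepsilon(g\varepsilon(h))=\varepsilon(g\ol{\varepsilon(h)}),\\
\varepsilon(h\sw1)h\sw2=h=\ol{\varepsilon(h\sw2)}h\sw1 .
\end{gather*}
In particular $\varepsilon(ha)=\varepsilon(h\ol a)$. We denote the source map by $s\colon N\to\CH$.

\begin{defi}
A left $N$-bialgebroid $\CH$ is an \emph{$N$-Hopf algebroid} if both maps
\begin{align*}
\lambda&\colon\CH\ot_\NN\CH\to\CH\di\CH,& g\ot h&\mapsto g\sw1\ot g\sw2h,\\
\mu&\colon\CH\ot_N\CH\to\CH\di\CH,& g\ot h&\mapsto g\sw1h\ot g\sw2
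\end{align*}
are bijective. We call $\CH$ \emph{left flat} if it is flat over $N$ and over $\NN$ for the actions by left multiplication. We call it \emph{right faithfully flat} if it is faithfully flat over $N$ and over $\NN$ for the actions by right multiplication.
\end{defi}

The counit splits off $N$ and $\NN$ from the respective left modules $\CH$. So a left flat Hopf algebroid is faithfully flat on the left. A right faithfully flat Hopf algebroid is left flat by \cite[Proposition 2.5]{HS25}. All these conditions pass to the coopposite $\CH^\cop$, which has base $\NN$.

\subsection{Comodules and their reverses}

A left $\CH$-comodule is a left $N$-module $V$ with an $N$-linear, coassociative and counital map $\delta\colon V\to\CH\di V$, $v\mapsto v\sw{-1}\ot v\sw0$. It is an $N$-bimodule by $vn=\varepsilon(v\sw{-1}n)v\sw0$, and
\[\delta(avb)=av\sw{-1}b\ot v\sw0,\qquad v\sw{-1}\ol a\ot v\sw0=v\sw{-1}\ot v\sw0a;\]
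see \cite[Remark 3.4]{HS25}. Left comodules form a monoidal category $(\LComod\CH,\ot_N,N)$ under the codiagonal coaction. Its colimits are computed on vector spaces. For a left $N$-module $X$, the cofree comodule is $\CH\di X$ with coaction $\Delta\di X$.

Right comodules are left $\CH^\cop$-comodules. They are $\NN$-bimodules, we write their coactions as $\rho(m)=m\sw0\ot m\sw1\in M\di\CH$, and they form a monoidal category $(\CM^\CH,\ot_\NN,\NN)$. Elements of $M^{\co\CH}=\{m\mid\rho(m)=m\ot1\}$ commute with $\NN$. Left coinvariants ${}^{\co\CH}V$ are defined likewise, and evaluation at $1$ identifies $\Hom^\CH(N,V)$ with ${}^{\co\CH}V$.

The cotensor product $M\ct V=M\ct^\CH V\subseteq M\di V$ is the equalizer of $\rho\di V$ and $M\di\delta$. Its elements satisfy $m\ol n\ot v=m\ot vn$. Applying the counit gives $M\ct(\CH\di X)\cong M\di X$, and similarly on the other side.

If $\CH$ is left flat, then $\LComod\CH$ and $\CM^\CH$ are Grothendieck categories whose forgetful functors to vector spaces are exact \cite[18.14]{BW}.

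The next result originates in \cite{CGK16}. We use it in the form of \cite[Theorem 3.0.4, Proposition 3.0.6]{C20}; see also \cite[3.10--3.13]{HS25}.

\begin{prop}\label{prop:reverse}
Let $\CH$ be a left flat $N$-Hopf algebroid. Then all comodules $V\in\LComod\CH$ and $M\in\CM^\CH$ are \emph{regular}, that is, the maps
\begin{align*}
\phi_V&\colon V\ot_N\CH\to\CH\di V,& v\ot h&\mapsto v\sw{-1}h\ot v\sw0,\\
\psi_M&\colon M\ot_\NN\CH\to M\di\CH,& m\ot h&\mapsto m\sw0\ot m\sw1h
\end{align*}
are bijective. Write $\psi_M^{-1}(m\ot1)=m\rs0\ot m\rs{-1}$. The space $M$ is a left comodule $M^\rev$, with $a\cdot m\cdot b=\ol bm\ol a$ and coaction $m\mapsto m\rs{-1}\ot m\rs0$. This defines an isomorphism of categories $\CM^\CH\to\LComod\CH$ which is the identity on underlying maps and reverses tensor products. Its inverse $V\mapsto V^\rev$ is the same construction for $\CH^\cop$.
\end{prop}

\begin{lem}[{\cite[Lemma 3.15]{HS25}}]\label{lem:coinv}
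Let $\CH$ be a left flat $N$-Hopf algebroid. For $M,M'\in\CM^\CH$, the flip identifies $(M\ot_\NN M')^{\co\CH}$ with $M'\ct M^\rev$. For $V,V'\in\LComod\CH$ we have ${}^{\co\CH}(V\ot_NV')=V^\rev\ct V'$.
\end{lem}

\subsection{Hopf Galois extensions}

A right comodule algebra is an algebra $P$ in $\CM^\CH$. Any algebra map $B\to P^{\co\CH}$ gives a Galois map
\[\rcan\colon P\ot_BP\to P\di\CH,\qquad p\ot q\mapsto p\sw0q\ot p\sw1 .\]
If $B=P^{\co\CH}$ and $\rcan$ is bijective, then $B\subseteq P$ is an \emph{anti-right $\CH$-Galois extension}. It is \emph{left faithfully flat} if $P$ is so as a left $B$-module. A \emph{left $\CL$-Galois extension}, for a $B$-bialgebroid $\CL$, is an anti-right $\CL^\cop$-Galois extension. Its Galois map is written $\lcan(p\ot q)=p\sw{-1}\ot p\sw0q\in\CL\di_BP$.

The following is \cite[3.29--3.31]{HS25}. We recall the argument because we will apply it before knowing that $B=P^{\co\CH}$.

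\begin{prop}\label{prop:cotensor}
Let $\CH$ be a left flat $N$-Hopf algebroid, $P$ a right comodule algebra and $B\to P^{\co\CH}$ an algebra map. Assume that $\rcan$ is bijective and that $P$ is left faithfully flat over $B$. Then
\begin{equation}\label{eq:aux}
(P\ct V)\ot_BP\to P\di V,\qquad p\ot v\ot q\mapsto pq\ot v
\end{equation}
is bijective for all $V\in\LComod\CH$, and $B\cong P^{\co\CH}$. The functor $P\ct-\colon\LComod\CH\to\BiMod B$ is cocontinuous, and it is monoidal by $(p\ot v)\ot(q\ot v')\mapsto pq\ot v\ot v'$.
\end{prop}

\begin{proof}
By flatness, \eqref{eq:aux} is the composite of bijections
\[(P\ct V)\ot_BP\cong(P\ot_BP)\ct V\cong(P\di\CH)\ct V\cong P\di V .\]
The functor $-\ot_BP$ preserves colimits and reflects isomorphisms. Hence $P\ct-$ is cocontinuous, and the case $V=N$ gives $B\cong P\ct N=P^{\co\CH}$. After tensoring with $P$ and using \eqref{eq:aux} three times, the monoidal structure map becomes the identity of $P\di(V\ot_NV')$. So it is bijective.
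\end{proof}

\section{Hopf Galois extensions and monoidal functors}\label{sec:onesided}

Our aim here is the converse of Proposition \ref{prop:cotensor}. Throughout the section, $\CH$ is a left flat $N$-Hopf algebroid, $B$ is an algebra, and
\[F\colon\LComod\CH\to\BiMod B\]
is a cocontinuous monoidal functor. Its structure isomorphisms are denoted $\xi\colon F(V)\ot_BF(V')\to F(V\ot_NV')$ and $\xi_0\colon B\to F(N)$. We put $P=F(\CH)$.

\subsection{The comodule algebra of a functor}

We begin with the usual Eilenberg--Watts argument.

\begin{lem}\label{lem:EW}
Let an algebra $S$ act from the left on $V\in\LComod\CH$ by comodule maps. For every right $S$-module $Y$, the natural map
\[Y\ot_SF(V)\to F(Y\ot_SV),\qquad y\ot x\mapsto F(y\ot-)(x)\]
is an isomorphism of $B$-bimodules.
\end{lem}

\begin{proof}
Both sides are cocontinuous in $Y$, and the map is bijective for $Y=S$.
\end{proof}

Left and right multiplication by elements of $\NN$ are endomorphisms of the left comodule $\CH$. So $P$ is an $\NN$-bimodule. For a left $N$-module $X$ and $z\in X$, let $\iota_z\colon\CH\to\CH\di X$ be the comodule map $h\mapsto h\ot z$. Lemma \ref{lem:EW} gives a natural isomorphism
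\[\Psi\colon P\di X\to F(\CH\di X),\qquad p\ot z\mapsto F(\iota_z)(p).\]
For $V\in\LComod\CH$ define a $B$-bimodule map
\[\theta_V=\Psi^{-1}\circ F(\delta)\colon F(V)\to P\di V,\qquad x\mapsto x\up1\ot x\up2 .\]
It is natural, which means that for every comodule map $\alpha$ we have
\begin{equation}\label{eq:nat}
\theta(F(\alpha)x)=x\up1\ot\alpha(x\up2).
\end{equation}
Since $\CH$ is an algebra in $\LComod\CH$, with product $\nabla$ say, $P$ is a $B$-ring with product $F(\nabla)\xi$ and unit $\eta=F(s)\xi_0$.

For exact $F$, the comodule algebra in the next lemma is constructed in \cite[Section 4.5]{HS25}, following \cite{U87}. We give a direct proof which avoids exactness.

\begin{lem}\label{lem:theta}
With coaction $\rho=\theta_\CH$, the algebra $P$ is a right $\CH$-comodule algebra, and $\eta(B)\subseteq P^{\co\CH}$. The map $\theta_V$ takes values in $P\ct V$, and
\begin{equation}\label{eq:mon}
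\theta(\xi(x\ot y))=x\up1y\up1\ot x\up2\ot y\up2,\qquad\theta(\xi_0(b))=\eta(b)\ot1 .
\end{equation}
Moreover, the natural map
\begin{equation}\label{eq:f}
f_V\colon F(V)\ot_BP\to P\di V,\qquad x\ot q\mapsto x\up1q\ot x\up2
\end{equation}
is bijective. In particular, $\rcan=f_\CH$ is bijective.
\end{lem}

\begin{proof}
By \eqref{eq:nat} we have $\rho(\ol ap\ol b)=p\sw0\ot\ol ap\sw1\ol b$ for $a,b\in N$, and $\theta_{\CH\di X}\Psi(p\ot z)=\rho(p)\ot z$. Taking $\alpha=\delta\colon V\to\CH\di V$ in \eqref{eq:nat} now gives
\[x\up1\ot\delta(x\up2)=\theta_{\CH\di V}\Psi\theta_V(x)=\rho(x\up1)\ot x\up2 .\]
Thus $\rho$ is coassociative and $\theta_V$ lands in $P\ct V$. Applying $F$ to $(\CH\di\varepsilon)\Delta=\iota_1\colon\CH\to\CH\di N$ shows that $\rho$ is counital.

The comodule map $\nabla_V\colon(\CH\di V)\ot_N\CH\to\CH\di V$, $g\ot v\ot h\mapsto gh\ot v$, satisfies $\nabla_V(\iota_v\ot\CH)=\iota_v\nabla$ and $\nabla_V(\delta\ot\CH)=\phi_V$. By naturality of $\xi$,
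\begin{equation}\label{eq:fphi}
F(\phi_V)\xi(x\ot q)=F(\nabla_V)\xi\bigl(\Psi(x\up1\ot x\up2)\ot q\bigr)=\Psi(x\up1q\ot x\up2).
\end{equation}
So $f_V=\Psi^{-1}F(\phi_V)\xi$, and this is bijective by Proposition \ref{prop:reverse}.

Next consider the comodule map
\[\phi_{V,X}\colon V\ot_N(\CH\di X)\to\CH\di(V\ot_NX),\qquad v\ot h\ot z\mapsto v\sw{-1}h\ot v\sw0\ot z .\]
We have $\phi_{V,X}(V\ot\iota_z)=(\CH\di(-\ot z))\phi_V$. Therefore \eqref{eq:fphi} implies
\[F(\phi_{V,X})\xi(x\ot\Psi(q\ot z))=\Psi(x\up1q\ot x\up2\ot z).\]
The coaction of $V\ot_NV'$ is $\phi_{V,V'}(V\ot\delta)$, so the first formula in \eqref{eq:mon} follows. The second holds because the coaction of $N$ is $\iota_1s$.

The identities $(\ol ng)h=\ol n(gh)$, $(g\ol n)h=g(\ol nh)$ and $(gh)\ol n=g(h\ol n)$ are equalities of comodule maps $\CH\ot_N\CH\to\CH$. They therefore hold in $P$, so that $P$ is an $\NN$-ring. Finally, \eqref{eq:mon} and \eqref{eq:nat}, with $\alpha=\nabla$ and $\alpha=s$, give $\rho(pq)=p\sw0q\sw0\ot p\sw1q\sw1$ and $\rho(\eta(b))=\eta(b)\ot1$.
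\end{proof}

Since $F$ is not assumed to preserve monomorphisms, we do not know at this stage that $\eta$ is injective, or even that $P\neq0$ when $B\neq0$.

\subsection{A decomposition of the bicomodule $\CH$}

The following lemma does not involve $F$. It provides a substitute for the dual of a generator. The use of the Gabriel--Popescu theorem is suggested by its role in the theory of tensor products of Grothendieck categories, as in \cite{LRS}.

\begin{lem}\label{lem:decomp}
There are an algebra $R$, a left comodule $U$ with a left $R$-action by comodule maps, a right comodule $W$ with a right $R$-action by comodule maps, and a bijection
\[c\colon W\ot_RU\to\CH\]
which is a left comodule map for the structure coming from $U$, and a right comodule map for the structure coming from $W$.
\end{lem}

\begin{proof}
Choose a generator $U$ of the Grothendieck category $\LComod\CH$. Put $R=\End^\CH(U)$ and $T=\Hom^\CH(U,-)\colon\LComod\CH\to\CM_R$. The Gabriel--Popescu theorem \cite{GP} says that $T$ is fully faithful and that its left adjoint $-\ot_RU$ is exact. Thus $U$ is a flat left $R$-module, and evaluation $T(V)\ot_RU\to V$ is bijective for all $V$.

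Suppose that $\NN$ acts on $V$ from the left by comodule maps. Then it acts on $T(V)$, commuting with $R$. So $T(V)\di\CH$ is a cofree right comodule on which $R$ acts by comodule maps, and evaluation gives
\begin{equation}\label{eq:eval}
(T(V)\di\CH)\ot_RU\cong V\di\CH .
\end{equation}
We use this for $V=\CH$ and for the cofree left comodule $V=\CH\di\CH$, with $\NN$ acting by left multiplication on the last factor. Define
\begin{gather*}
d_0,d_1\colon T(\CH)\di\CH\to T(\CH\di\CH)\di\CH,\\
d_0(\alpha\ot h)=\Delta\alpha\ot h,\qquad d_1(\alpha\ot h)=\iota_{h\sw1}\alpha\ot h\sw2 .
\end{gather*}
Here $d_1$ is well defined because $\alpha\ot h\mapsto\iota_h\alpha$ is a well-defined left $\NN$-linear map $T(\CH)\di\CH\to T(\CH\di\CH)$. Both $d_0$ and $d_1$ are $R$-linear maps of right comodules. Since $\CH$ is left flat, their equalizer $W$ is an $R$-stable right subcomodule.

Under \eqref{eq:eval}, the maps $d_0\ot_RU$ and $d_1\ot_RU$ become $\Delta\di\CH$ and $\CH\di\Delta$. As $U$ is flat over $R$, we obtain $W\ot_RU\cong\CH\ct\CH\cong\CH$. Both isomorphisms respect both comodule structures.
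\end{proof}

We fix such data and write $\langle u,w\rangle=\varepsilon(c(w\ot u))$. The two colinearity properties of $c$, followed by the counit, give
\begin{equation}\label{eq:c}
c(w\ot u)=\ol{\langle u\sw0,w\rangle}\,u\sw{-1}=\langle u,w\sw0\rangle\,w\sw1 .
\end{equation}

\begin{lem}\label{lem:ev}
The map $\ev\colon U\ot_NW^\rev\to N$, $u\ot w\mapsto\langle u,w\rangle$, is a surjective map of left comodules, and $\langle ru,w\rangle=\langle u,wr\rangle$ for $r\in R$.
\end{lem}

\begin{proof}
The map $c$ is $N$-bilinear in $u$ and $\NN$-bilinear in $w$. From $\varepsilon(hn)=\varepsilon(h\ol n)$ we get $\langle un,w\rangle=\langle u,w\ol n\rangle$, so $\ev$ is well defined. We also have $\langle au,\ol bw\rangle=a\langle u,w\rangle b$. Surjectivity and the last assertion are clear from the definition.

Identify $\CH\di N$ with $\CH$ by $h\ot n\mapsto\ol nh$, so that the coaction of $N$ is $s$. Then colinearity is the computation
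\[\ol{\langle u\sw0,w\rs0\rangle}\,u\sw{-1}w\rs{-1}
=\langle u,w\rs0\sw0\rangle\,w\rs0\sw1w\rs{-1}
=\langle u,w\rangle1_\CH .\]
The first step is \eqref{eq:c}, and the second is $\psi_W(w\rs0\ot w\rs{-1})=w\ot1$.
\end{proof}

\subsection{Faithful flatness}

We now apply $F$ a second time, to the left comodule $P^\rev$. For $b\in B$, left multiplication $\ell_b$ by $\eta(b)$ is an endomorphism of the right comodule $P$, hence of $P^\rev$. Note also that $P\di P^\rev\to P$, $q\ot p\mapsto pq$, is well defined. The map $e$ below will in the end be the counit of the Ehresmann algebroid. The point is to construct it with values in $B$.

\begin{lem}\label{lem:e}
There is a surjective right $B$-linear map $e\colon F(P^\rev)\to B$ such that, for all $b\in B$ and $z\in F(P^\rev)$,
\begin{equation}\label{eq:e}
e(F(\ell_b)z)=b\,e(z),\qquad\eta(e(z))=z\up2z\up1 .
\end{equation}
\end{lem}

\begin{proof}
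For $x\in F(U)$ define $\pi_x\colon W\to P$ by $\pi_x(w)=F(c(w\ot-))(x)$. This is left $\NN$-linear, and $\pi_{bx}=\ell_b\pi_x$. By \eqref{eq:nat} we have $\rho(\pi_x(w))=x\up1\ot c(w\ot x\up2)$. Applying the counit gives
\begin{equation}\label{eq:pi}
\pi_x(w)=\ol{\langle x\up2,w\rangle}\,x\up1 .
\end{equation}
Together with \eqref{eq:c} this shows
\[\rho(\pi_x(w))=x\up1\ot\langle x\up2,w\sw0\rangle w\sw1=\pi_x(w\sw0)\ot w\sw1 .\]
So $\pi_x$ is a right comodule map, and hence a left comodule map $W^\rev\to P^\rev$.

By Lemmas \ref{lem:EW} and \ref{lem:decomp}, $w\ot x\mapsto\pi_x(w)$ is a bijection $W\ot_RF(U)\to P$. By the above, it is an isomorphism of left comodules $W^\rev\ot_RF(U)\to P^\rev$, where the coaction on the source comes from $W^\rev$. We apply $F$ and use Lemma \ref{lem:EW} again, now with $S=R^\op$. This gives a bijection
\[F(W^\rev)\ot_RF(U)\to F(P^\rev),\qquad y\ot x\mapsto F(\pi_x)(y).\]
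Hence we may define $e$ by
\[e(F(\pi_x)y)=\xi_0^{-1}F(\ev)\xi(x\ot y).\]
Indeed, the right hand side is $R$-balanced by Lemma \ref{lem:ev} and naturality of $\xi$. It is right $B$-linear in $y$, so $e$ is right $B$-linear. It is left $B$-linear in $x$, which gives the first identity in \eqref{eq:e}. Since $F$ preserves epimorphisms and $\xi$ is bijective, $e$ is surjective.

For $z=F(\pi_x)y$ we have $\theta(z)=y\up1\ot\pi_x(y\up2)$. Thus by \eqref{eq:pi},
\[z\up2z\up1=\ol{\langle x\up2,y\up2\rangle}\,x\up1y\up1 .\]
On the other hand, \eqref{eq:mon} and \eqref{eq:nat} give
\[\eta(e(z))\ot1=\theta(F(\ev)\xi(x\ot y))=x\up1y\up1\ot\langle x\up2,y\up2\rangle\in P\di N .\]
Identifying $P\di N$ with $P$ proves the second identity in \eqref{eq:e}.
\end{proof}

\begin{prop}\label{prop:flat}
$P=F(\CH)$ is a faithfully flat left $B$-module.
\end{prop}

\begin{proof}
For a right $B$-module $Y$ consider the left comodule $J(Y)=Y\ot_BP^\rev$. By Lemma \ref{lem:EW}, $FJ(Y)\cong Y\ot_BF(P^\rev)$, where $b\in B$ acts on $F(P^\rev)$ by $F(\ell_b)$. So Lemma \ref{lem:e} yields a surjective right $B$-linear map
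\[e_Y\colon FJ(Y)\to Y,\qquad F(y\ot-)(z)\mapsto y\,e(z),\]
natural in $Y$. Let $m_Y\colon P\di J(Y)\to Y\ot_BP$ be given by $q\ot(y\ot p)\mapsto y\ot pq$. Then
\begin{equation}\label{eq:triangle}
m_Y\circ f_{J(Y)}=e_Y\ot_BP ,
\end{equation}
because by \eqref{eq:nat} and \eqref{eq:e} both sides send $F(y\ot-)(z)\ot q$ to $y\ot z\up2z\up1q$.

Let $i\colon Y\to Y'$ be an injective map of right $B$-modules, and let $j\colon K\to J(Y)$ be the kernel of the comodule map $J(i)=i\ot_BP$. Then
\[i\circ e_Y\circ F(j)=e_{Y'}\circ F(J(i)j)=0,\]
so $e_Y\circ F(j)=0$. By naturality of $f$ and \eqref{eq:triangle},
\[m_Y\circ(P\di j)\circ f_K=m_Y\circ f_{J(Y)}\circ(F(j)\ot_BP)=(e_Y\circ F(j))\ot_BP=0 .\]
Since $f_K$ is surjective, $m_Y\circ(P\di j)=0$. But this map sends $1\ot\kappa$ to $j(\kappa)$ for every $\kappa\in K$. Hence $K=0$, and $P$ is flat.

If $Y\ot_BP=0$, then $FJ(Y)=0$, and so $Y=0$ because $e_Y$ is surjective.
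\end{proof}

Let $\Gal_\ell(B,\CH)$ be the category of left faithfully flat anti-right $\CH$-Galois extensions of $B$. Its morphisms are the comodule algebra maps that fix $B$.

\begin{thm}\label{thm:ulbrich}
Let $\CH$ be a left flat Hopf algebroid and $B$ an algebra. Then $P\mapsto P\ct^\CH-$ is an equivalence from $\Gal_\ell(B,\CH)$ to the category of cocontinuous monoidal functors $\LComod\CH\to\BiMod B$ and monoidal natural transformations. A quasi-inverse is $F\mapsto F(\CH)$.
\end{thm}

\begin{proof}
The first assignment is well defined by Proposition \ref{prop:cotensor}. Given $F$, Lemma \ref{lem:theta} and Proposition \ref{prop:flat} show that Proposition \ref{prop:cotensor} applies to $P=F(\CH)$. So $P\in\Gal_\ell(B,\CH)$. The bijection $f_V$ is $\theta_V\ot_BP$ followed by the bijection \eqref{eq:aux}. By faithful flatness, $\theta_V\colon F(V)\to P\ct V$ is bijective. By \eqref{eq:mon}, $\theta$ is a monoidal isomorphism.

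Let $\beta\colon F\to F'$ be a monoidal natural transformation. Then $\beta_\CH$ is a map of $B$-rings. By naturality it is $\NN$-bilinear and satisfies $(\beta_\CH\di V)\theta_V=\theta'_V\beta_V$. The case $V=\CH$ shows that $\beta_\CH$ is colinear. So $F\mapsto F(\CH)$ is a functor, and $\theta$ is natural in $F$.

Finally let $F=P\ct-$ with $P\in\Gal_\ell(B,\CH)$. Then $\Psi$ is the canonical map $(P\ct\CH)\di X\to P\ct(\CH\di X)$. Thus $F(\CH)=P\ct\CH$ has the componentwise product and the coaction induced by $\Delta$. Hence $\rho\colon P\to P\ct\CH$ is an isomorphism in $\Gal_\ell(B,\CH)$, natural in $P$.
\end{proof}

\begin{rem}\label{rem:exact}
By \eqref{eq:aux} and the isomorphism $\Psi$, the functor $P\ct-$ is exact if and only if $P$ is flat as a left $\NN$-module. The theorem does cover functors that are not exact. For example, take $N$ commutative, $\CH=N$, and $P=B$ a commutative $N$-algebra that is not flat.
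\end{rem}

\begin{cor}\label{cor:preserve}
Let $F\colon\LComod\CH\to\BiMod B$ be cocontinuous and monoidal. If a comodule $V$ is (faithfully) flat as a left $N$-module, then $F(V)$ is (faithfully) flat as a left $B$-module. The same holds for right modules.
\end{cor}

\begin{proof}
By \eqref{eq:f} we have $Y\ot_BF(V)\ot_BP\cong(Y\ot_BP)\di V$, naturally in the right $B$-module $Y$. The first claim follows, as $-\ot_BP$ is faithfully exact.

For the second, regard $B$-bimodules as $\BB$-bimodules by exchanging sides. This reverses tensor products, and so does $M\mapsto M^\rev$. Hence $M\mapsto F(M^\rev)$ is a cocontinuous monoidal functor $\LComod{\CH^\cop}\to\BiMod\BB$. Apply the first claim to this functor and to $M=V^\rev$.
\end{proof}

For Hopf algebras with bijective antipode, the next statement is part of \cite[Theorem I]{Schn}.

\begin{cor}\label{cor:sides}
Let $\CH$ be a right faithfully flat Hopf algebroid. An anti-right $\CH$-Galois extension $B\subseteq P$ is left faithfully flat if and only if it is right faithfully flat.
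\end{cor}

\begin{proof}
If $P$ is left faithfully flat, apply Corollary \ref{cor:preserve} to $F=P\ct-$ and $V=\CH$. Conversely, $P^\op$ with the reverse coaction is a left $\CH$-Galois extension of $\BB$ by \cite[Lemma 3.25]{HS25}. So the first implication, for $\CH^\cop$ and $P^\op$, gives the second.
\end{proof}

\section{Hopf BiGalois extensions}\label{sec:bigalois}

\begin{defi}
Let $\CL$ be a $B$-Hopf algebroid and $\CH$ an $N$-Hopf algebroid. As in \cite{HS25}, an \emph{$\CL$-$\CH$-biGalois extension} is an $\CL$-$\CH$-bicomodule algebra $P$ which is a left $\CL$-Galois extension of $\NN$ and an anti-right $\CH$-Galois extension of $B$. We write $P\in\Bi_\ell(\CL,\CH)$ if $P$ is faithfully flat as a left module over $B$ and over $\NN$. We write $P\in\Bi(\CL,\CH)$ if in addition it is faithfully flat as a right module over both.
\end{defi}

The class $\Bi(\CL,\CH)$ is the one studied in \cite{HS25}. Both classes are symmetric; for instance $\Bi_\ell(\CL,\CH)=\Bi_\ell(\CH^\cop,\CL^\cop)$.

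\subsection{Ehresmann algebroids}

Let $\CH$ be a left flat $N$-Hopf algebroid and $P\in\Gal_\ell(B,\CH)$. We recall the part of \cite[Theorem 4.4, Corollary 4.7]{HS25} which is proved there under these hypotheses. The space
\[L=L(P,\CH)=(P\ot_\NN P)^{\co\CH}\]
is a $B$-bialgebroid with product $(p\ot q)(p'\ot q')=pp'\ot q'q$, source $b\mapsto b\ot1$ and target $\ol b\mapsto1\ot b$. The algebra $P$ is an $L$-$\CH$-bicomodule algebra, and $\lcan\colon P\ot_\NN P\to L\di_BP$ is bijective, with inverse
\[\lcan{}^{-1}((p\ot q)\ot r)=p\ot qr .\]
Thus $P$ is left $L$-Galois over its coinvariants. These are $\NN$ if $P$ is left faithfully flat over $\NN$. If $P$ is $\CL$-$\CH$-biGalois for some $\CL$, there is a unique isomorphism $L\cong\CL$ compatible with the coactions.

In \cite{HS25} the bialgebroid $L$ is shown to be a Hopf algebroid when $P$ is also right faithfully flat over $B$. Its left flatness is obtained when $P$ is faithfully flat over $B$ and $\NN$ on both sides. The conditions on the right are superfluous in both statements.

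\begin{thm}\label{thm:ehresmann}
Let $\CH$ be a left flat $N$-Hopf algebroid and $P\in\Gal_\ell(B,\CH)$. Then $P$ is a regular left comodule over $L=L(P,\CH)$, and $L$ is a $B$-Hopf algebroid.

If $P$ is also left faithfully flat over $\NN$, then $L$ is left flat and $P\in\Bi_\ell(L,\CH)$.
\end{thm}

\begin{proof}
For regularity we must show that $\phi\colon P\ot_BL\to L\di_BP$, $r\ot X\mapsto r\sw{-1}X\ot r\sw0$, is bijective. Let $X=p\ot q\in L$. Since $X$ commutes with $\NN$, the formula $\omega_X(u\ot v)=up\ot qv$ defines an endomorphism of $P\ot_\NN P$. We have $\lcan{}^{-1}(X'X\ot r)=\omega_X\lcan{}^{-1}(X'\ot r)$ for $X'\in L$. Hence
\begin{equation}\label{eq:g}
\lcan{}^{-1}\phi(r\ot X)=\omega_X(r\ot1)=rp\ot q .
\end{equation}

Consider the map of left $\CH$-comodules
\[\gamma\colon P\ot_BP^\rev\to\CH\di P^\rev,\qquad r\ot p\mapsto p\rs{-1}\ot rp\rs0 ,\]
where the source has the coaction of $P^\rev$ and the target is cofree. Identify the target with $P\ot_\NN\CH$ by the flip. Then
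\[\psi_P\gamma(r\ot p)=r\sw0p\rs0\sw0\ot r\sw1p\rs0\sw1p\rs{-1}=r\sw0p\ot r\sw1=\rcan(r\ot p),\]
so $\gamma$ is bijective. Put $F=P\ct-$. By Lemma \ref{lem:coinv} the flip identifies $L$ with $F(P^\rev)$. Lemma \ref{lem:EW}, the map $F(\gamma)$ and the counit now give bijections
\[P\ot_BL\cong F(P\ot_BP^\rev)\cong F(\CH\di P^\rev)\cong P\di P^\rev\cong P\ot_\NN P .\]
Their composite sends $r\ot(p\ot q)$ to $rp\ot q$. By \eqref{eq:g}, $\phi$ is bijective.

If a $B$-bialgebroid has a left Galois extension which is left faithfully flat over $B$, then its map $\lambda$ is bijective \cite[Lemma 3.21]{HS25}. If this extension is moreover a regular comodule, then so is its map $\mu$ \cite[Lemma 3.22]{HS25}. Therefore $L$ is a Hopf algebroid.

Now let $P$ be left faithfully flat over $\NN$. Then $F$ is exact by Remark \ref{rem:exact}. So $Y\mapsto Y\ot_BL\cong F(Y\ot_BP^\rev)$ is exact, and $L$ is left flat over $B$. Left multiplication by $\ol b$ on $L$ is $p\ot q\mapsto p\ot qb$, which is the right action of $b$ on the bimodule $F(P^\rev)$. Since $P^\rev$ is flat as a right $N$-module, Corollary \ref{cor:preserve} shows that $L$ is left flat over $\BB$. The remaining conditions for $P\in\Bi_\ell(L,\CH)$ were recalled above.
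\end{proof}

\subsection{Co-Morita equivalence}

\begin{thm}\label{thm:morita}
Let $\CL$ and $\CH$ be left flat Hopf algebroids over $B$ and $N$, respectively.
\begin{enumerate}
\item For every $P\in\Bi_\ell(\CL,\CH)$, the functor $P\ct^\CH-\colon\LComod\CH\to\LComod\CL$ is a monoidal equivalence.
\item Every monoidal equivalence $F\colon\LComod\CH\to\LComod\CL$ is monoidally isomorphic to $P\ct^\CH-$ for some $P\in\Bi_\ell(\CL,\CH)$. This $P$ is unique up to isomorphism of bicomodule algebras, and is given by $P=F(\CH)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The space $P\ct^\CH V$ is the kernel of an $\CL$-colinear map. As $\CL$ is left flat, it is an $\CL$-subcomodule of $P\di V$. The monoidal structure from Proposition \ref{prop:cotensor} is $\CL$-colinear because $P$ is an $\CL$-comodule algebra. By Proposition \ref{prop:reverse} and Lemma \ref{lem:coinv}, it remains to show that
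\[\Phi\colon\CM^\CH\to\LComod\CL,\qquad\Phi(M)=(M\ot_\NN P)^{\co\CH}\]
is an equivalence. The same construction for $P\in\Bi_\ell(\CH^\cop,\CL^\cop)$ is
\[\Phi'\colon\LComod\CL\to\CM^\CH,\qquad\Phi'(Z)={}^{\co\CL}(Z\ot_BP).\]
For $V=M^\rev$, the bijection \eqref{eq:aux} reads
\[\Phi(M)\ot_BP\to M\ot_\NN P,\qquad(m\ot p)\ot q\mapsto m\ot pq .\]
It is $\CL$-colinear for the codiagonal coaction on the source and the coaction of $P$ on the target. Since $m\ot p$ is $\CH$-coinvariant, it is also $\CH$-colinear for the coaction of the last factor on the source and the codiagonal coaction on the target. So it identifies $\Phi'\Phi(M)$ with ${}^{\co\CL}(M\ot_\NN P)$.

Through $\lcan$, the latter space is the equalizer of the two maps $M\ot_\NN P\to M\ot_\NN P\ot_\NN P$ sending $m\ot p$ to $m\ot p\ot1$ and to $m\ot1\ot p$. As $P$ is left faithfully flat over $\NN$, the colinear map $m\mapsto m\ot1$ is a bijection from $M$ onto this equalizer. Thus $\Phi'\Phi$ is isomorphic to the identity. By symmetry, so is $\Phi\Phi'$.

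(2) We apply Section \ref{sec:onesided} to the composite of $F$ with the forgetful functor to $\BiMod B$, which is cocontinuous and monoidal. By Theorem \ref{thm:ulbrich}, $P=F(\CH)$ belongs to $\Gal_\ell(B,\CH)$. By construction $P$ is an algebra in $\LComod\CL$, the algebra $\NN$ acts on it by $\CL$-comodule maps, and $\Psi$, $\theta_V$ and $f_V=\Psi^{-1}F(\phi_V)\xi$ are $\CL$-colinear. Hence $P$ is a bicomodule algebra, and $\theta\colon F\to P\ct^\CH-$ is a monoidal isomorphism of functors to $\LComod\CL$.

The functor $X\mapsto P\di X\cong F(\CH\di X)$ is faithfully exact on left $N$-modules. So $P$ is left faithfully flat over $\NN$. Since $F$ is fully faithful, we have bijections
\[X\cong\Hom^\CH(N,\CH\di X)\cong\Hom^\CL(B,P\di X)\cong{}^{\co\CL}(P\di X).\]
The first is $z\mapsto\iota_zs$, so the composite is $z\mapsto1\ot z$. For $X=N$ we get ${}^{\co\CL}P=\NN$.

For a right $P$-module $\Gamma$ in $\LComod\CL$, consider the multiplication map
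\[\kappa_\Gamma\colon{}^{\co\CL}\Gamma\ot_\NN P\to\Gamma .\]
For $\Gamma=P\di X$ it is, by what we just proved, the flip $X\ot_\NN P\to P\di X$, and so it is bijective. Every $Z\in\LComod\CL$ is isomorphic to some $F(V)$, and $f_V$ is an isomorphism of right $P$-modules in $\LComod\CL$. Hence $\kappa_\Gamma$ is bijective for every $\Gamma=Z\ot_BP$.

Take for $Z$ the reverse of the right $\CL$-comodule $\CL$. Then $Z\ot_BP=\CL\di_BP$. By Lemma \ref{lem:coinv} its coinvariants are $\CL\ct^\CL P$, which the left coaction identifies with $P$. Under this identification $\kappa_\Gamma$ is $p\ot q\mapsto p\sw{-1}\ot p\sw0q$. So $\lcan$ is bijective, and $P\in\Bi_\ell(\CL,\CH)$.

For uniqueness, evaluate a monoidal isomorphism $P\ct^\CH-\cong P'\ct^\CH-$ at $\CH$. The resulting bijection $P\to P'$ is $\CL$-colinear, and it is a map of $\CH$-comodule algebras by Theorem \ref{thm:ulbrich}.
\end{proof}

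\begin{cor}\label{cor:groupoid}
The left flat Hopf algebroids are the objects of a groupoid whose morphisms $\CH\to\CL$ are the isomorphism classes in $\Bi_\ell(\CL,\CH)$, composed by cotensor product. The assignment $P\mapsto P\ct^\CH-$ is an isomorphism onto the groupoid with the same objects whose morphisms are the isomorphism classes of monoidal equivalences $\LComod\CH\to\LComod\CL$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:morita} the assignment is bijective on morphisms, so we only have to identify the composition. Let $P\in\Bi_\ell(\CL,\CH)$ and $Q\in\Bi_\ell(\CH,\CG)$. The equivalence $P\ct^\CH(Q\ct^\CG-)$ sends $\CG$ to $P\ct^\CH Q$, with the componentwise product and the left coaction of $P$. Its isomorphism $\Psi$ is the canonical map $(P\ct^\CH Q)\di X\to P\ct^\CH(Q\di X)$, where $\di$ is taken over the base of $\CG$. So the right coaction of Lemma \ref{lem:theta} is the one induced by $Q$. Thus $P\ct^\CH Q$ lies in $\Bi_\ell(\CL,\CG)$ and represents the composite.
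\end{proof}

\subsection{Right flatness and the conjecture of Han and Schauenburg}

The next result shows that right faithful flatness is constant on the connected components of this groupoid. The groupoid of \cite[Theorem 4.23]{HS25} is the union of those components on which it holds.

\begin{prop}\label{prop:right}
Let $\CL$ and $\CH$ be left flat Hopf algebroids over $B$ and $N$, and let $P\in\Bi_\ell(\CL,\CH)$.
\begin{enumerate}
\item If one of the right modules $\CH_N$, $P_B$, $\CL_B$ is (faithfully) flat, then all three are.
\item If one of the right modules $\CH_\NN$, $P_\NN$, $\CL_\BB$ is (faithfully) flat, then all three are.
\end{enumerate}
\end{prop}

\begin{proof}
The equivalence $F=P\ct^\CH-$ sends $\CH$ to $P$. Corollary \ref{cor:preserve} applies to $F$ and to its quasi-inverse, each followed by the forgetful functor. So $\CH_N$ is (faithfully) flat if and only if $P_B$ is. For a left $\NN$-module $X$, Lemma \ref{lem:EW} gives $P\ot_\NN X\cong F(\CH\ot_\NN X)$. Since $F$ is faithfully exact, $\CH_\NN$ is (faithfully) flat if and only if $P_\NN$ is. The same two statements for $P\in\Bi_\ell(\CH^\cop,\CL^\cop)$ compare $\CL_\BB$ with $P_\NN$, and $\CL_B$ with $P_B$.
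\end{proof}

We can now decide \cite[Conjecture 4.27]{HS25}, which asserts statement (1) below. No flatness is assumed at the outset.

\begin{thm}\label{thm:conjecture}
Let $\CL$ be a $B$-Hopf algebroid, $\CH$ an $N$-Hopf algebroid, and $F\colon\LComod\CH\to\LComod\CL$ a monoidal equivalence. The following are equivalent:
\begin{enumerate}
\item $F\cong P\ct^\CH-$ for some $P\in\Bi(\CL,\CH)$.
\item Both $\CL$ and $\CH$ are right faithfully flat.
\item One of $\CL$ and $\CH$ is right faithfully flat, and the other is left flat.
\end{enumerate}
In this case the isomorphism in (1) can be chosen monoidal, and this determines $P$ up to isomorphism.
\end{thm}

\begin{proof}
A right faithfully flat Hopf algebroid is left flat. So (2) implies (3), and under (3) both are left flat. Theorem \ref{thm:morita} and Proposition \ref{prop:right} then give (1), as well as the last sentence.

Assume (1). We have $\rcan(p\ol n\ot q)=p\sw0q\ot p\sw1\ol n$ and $\rcan(p\ot\ol nq)=p\sw0q\ot p\sw1n$. So for a left $\NN$-module $X'$ and a left $N$-module $X$, the Galois map induces natural bijections
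\[(P\ot_\NN X')\ot_BP\cong P\di(\CH\ot_\NN X'),\qquad P\ot_B(P\di X)\cong P\di(\CH\ot_NX).\]
The left hand sides are faithfully exact in $X'$ and $X$, and $P\di-$ is faithfully exact. Hence $\CH$ is right faithfully flat. By symmetry, so is $\CL$. (This last step is the argument of \cite[Lemma 3.21]{HS25}.)
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Co-Morita classes}

The Ehresmann construction produces every left flat Hopf algebroid with a given monoidal category of comodules.

\begin{cor}
Let $\CH$ be a left flat $N$-Hopf algebroid. Up to isomorphism, the left flat $B$-Hopf algebroids $\CL$ for which $\LComod\CL$ is monoidally equivalent to $\LComod\CH$ are exactly the $L(P,\CH)$, where $P\in\Gal_\ell(B,\CH)$ is left faithfully flat over $\NN$.
\end{cor}

\begin{proof}
Each such $L(P,\CH)$ has the stated properties by Theorems \ref{thm:ehresmann} and \ref{thm:morita}(1). Conversely, Theorem \ref{thm:morita}(2) provides $P\in\Bi_\ell(\CL,\CH)$, and $\CL\cong L(P,\CH)$ by the uniqueness of the Ehresmann algebroid.
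\end{proof}

For instance, let $H$ be a Hopf algebra with bijective antipode. A left flat Hopf algebroid whose comodule category is monoidally equivalent to $\LComod H$ is then the Ehresmann Hopf algebroid \cite{Sch98} of a faithfully flat $H$-Galois extension of its base. By Proposition \ref{prop:right} it is automatically right faithfully flat.

\subsection{A left flat Hopf algebroid that is not right flat}

Let $N$ be an algebra of finite dimension $d$, and let $\CH=\End_k(N)$. We use the standard bialgebroid structure on $\CH$, see \cite{Lu}. The elements $n$ and $\ol n$ are left and right multiplication by $n$, and $\varepsilon(h)=h(1)$. Under the isomorphism
\[\CH\di\CH\cong\Hom_k(N\ot N,N),\qquad(g\ot h)(a\ot b)=g(a)h(b),\]
the coproduct is given by $\Delta(h)(a\ot b)=h(ab)$.

\begin{prop}\label{prop:example}
$\CH=\End_k(N)$ is a left flat $N$-Hopf algebroid. For $N=k[x,y]/(x,y)^2$ it is not flat as a right $N$-module.
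\end{prop}

\begin{proof}
Write $\CH=N\ot N^*$. Left multiplication by $N$ and by $\NN$ affects only the first factor. So $\CH$ is free of rank $d$ for both left actions. In particular the sources of $\lambda$ and $\mu$ have dimension $d^3$, as does their target. We compute
\[\lambda(g\ot h)(a\ot b)=g(a\,h(b)),\qquad\mu(g\ot h)(a\ot b)=g(h(a)\,b).\]
Taking $h=1\ot\chi$ with $\chi\in N^*$ gives the maps $a\ot b\mapsto g(a)\chi(b)$ and $a\ot b\mapsto\chi(a)g(b)$, respectively. Each of these families spans $\Hom_k(N\ot N,N)$. So $\lambda$ and $\mu$ are surjective, and hence bijective.

As a right $N$-module, $\CH$ is a sum of $d$ copies of $N^*$, with $(\chi n)(a)=\chi(na)$. Let $N=k[x,y]/(x,y)^2$, a local algebra of dimension $3$ with maximal ideal $\mathfrak m=(x,y)$. If $N^*$ were flat, it would be free of rank one. But $N^*/N^*\mathfrak m$ is dual to the socle $\mathfrak m$ of $N$, which has dimension $2$.
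\end{proof}

\begin{rem}
For this nine-dimensional Hopf algebroid, Theorem \ref{thm:conjecture} shows that the identity functor of $\LComod\CH$ is not induced by an element of $\Bi(\CH,\CH)$. So \cite[Conjecture 4.27]{HS25} fails if one assumes only that the Hopf algebroids are faithfully flat on the left. In agreement with Theorem \ref{thm:morita}, the identity functor is induced by $\CH\in\Bi_\ell(\CH,\CH)$. The Galois extension $N\subseteq\CH$ also shows that Corollary \ref{cor:sides} does not extend to all left flat Hopf algebroids.
\end{rem}

\end{document}
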